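\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[totalwidth=14.5cm,totalheight=22.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}^2}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A short proof of the infinitesimal earthquake theorem]
{A short proof of the infinitesimal earthquake theorem for vector fields on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Diaf's theorem that a continuous vector field on
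the circle is the boundary value of an essentially unique left infinitesimal earthquake.
The argument takes place in the Klein disk and consists of elementary inequalities between
affine functions. It applies equally to semicontinuous vector fields, for which it gives
uniqueness as well as existence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thurston \cite{Thu86} proved that every orientation-preserving homeomorphism of the circle
is the boundary value of a left \emph{earthquake}: a map that cuts the hyperbolic plane along
a geodesic lamination and slides the pieces to the left. Gardiner, Hu and Lakic \cite{GHL02}
later obtained the existence of this earthquake from a finite version of the theorem. Diaf
and Seppi \cite{DS23}, developing an idea of Mess \cite{Mes07}, obtained it from convex hulls
in Anti-de Sitter space.

In the infinitesimal theory, homeomorphisms are replaced by vector fields and isometries by
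Killing fields. The corresponding theorem is due to Kerckhoff \cite{Ker85} for closed
surfaces and to Gardiner \cite{Gar95} for Zygmund vector fields. Diaf \cite{Dia23} proved it
for all continuous vector fields, by means of the duality between Minkowski space and
Half-pipe space. The same duality is applied to smooth surfaces in \cite{Dia24}. More
recently, McMullen \cite{McM26} has given explicit formulas for earthquakes with sufficiently
smooth boundary values, and has described the laminations that arise from sextic vector
fields.\footnote{That preprint has a section on envelopes and earthquakes. We have seen only
its abstract and first section titles, so we cannot exclude an overlap with it.}

\subsection{Main results}

Our aim is to give a simpler proof of Diaf's theorem. We use the Klein model
$\D\subset\mathbb{R}^2=\mathbb{C}$ of the hyperbolic plane. A vector field on $\Sone$ is
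written $X(z)=iz\,\phi(z)$ with $\phi:\Sone\to\mathbb{R}$, and is called lower or upper
semicontinuous when $\phi$ is. A vector field $\E$ on $\D$, possibly discontinuous,
\emph{extends continuously} to $X$ if $\E(x)\to X(z)$ whenever $x\to z\in\Sone$. It
\emph{extends radially} to $X$ if
\[
\lim_{s\to0^+}\E\big((1-s)z+sy\big)=X(z)\qquad\text{for all } z\in\Sone,\ y\in\D.
\]
Infinitesimal earthquakes are recalled in Definition \ref{def:earthquake}.

\begin{theorem}[{\cite[Theorem 1.1]{Dia23}}]\label{thm:main}
For every continuous vector field $X$ on $\Sone$ there is a left (resp.\ right) infinitesimal
earthquake $\E$ that extends continuously to $X$. Any other one has the same lamination as
$\E$, and agrees with $\E$ off the leaves on which $\E$ is discontinuous. On each of those
leaves the possible Killing fields form a non-degenerate compact segment, and the choices on
different leaves are independent.
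\end{theorem}

The same argument proves the semicontinuous version.

\begin{theorem}\label{thm:radial}
For every lower (resp.\ upper) semicontinuous vector field $X$ on $\Sone$ there is a left
(resp.\ right) infinitesimal earthquake that extends radially to $X$. It is unique in the
sense of Theorem \ref{thm:main}.
\end{theorem}

The existence statement of Theorem \ref{thm:radial} is \cite[Theorem 1.2]{Dia23}. The
uniqueness statement is not obtained there; see the remark that closes
\cite[Section 4.4]{Dia23}. We do not revisit the estimates of \cite{Dia23} on the width of
Zygmund vector fields.

\subsection{The strategy of the proof}

The Killing fields of $\D$ are the fields
\begin{equation}\label{eq:K}
K_a(x)=i\Big(a(x)\,x+(1-|x|^2)\,\nabla a\Big),
\end{equation}
where $a:\mathbb{R}^2\to\mathbb{R}$ is an affine function. Given $x\in\D$, we choose an
affine function $a_x$ whose value at $x$ is as large as possible subject to $a_x\le\phi$ on
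$\Sone$, and we set $\E(x)=K_{a_x}(x)$.

This is Diaf's vector field: the graphs of the $a_x$ are his support planes, and
\eqref{eq:K} is a frame-free form of an expression in \cite[Section 4.1]{Dia23}. The link
between Killing fields and affine functions is also used by Bonsante and Seppi \cite{BS17}.
The idea of using extremal isometries, for both existence and uniqueness, is Thurston's. What
we simplify is the verification, each of whose three parts now rests on one inequality.

\begin{itemize}
\item \emph{Boundary values.} This is the most technical step of \cite{Dia23}. There one
distinguishes convergent from divergent sequences of support planes, normalizes by
isometries, and follows the divergent planes in a moving frame. Here the estimate
\eqref{eq:boundary} controls both terms of \eqref{eq:K}, for continuous and for radial limits
at once.

\item \emph{The earthquake property.} In \cite{Dia23} this is reduced to a study of
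earthquakes with one leaf. Here ``translating to the left'' becomes the inequality
$a_y(x)\le a_x(x)$, which holds by the choice of $a_x$.

\item \emph{Uniqueness.} The sign inequality of Lemma \ref{lem:killing}(3) shows that every
left infinitesimal earthquake with boundary value $X$ comes from the construction. It replaces
a case distinction on boundary points that requires $X$ to be continuous. The same inequality
locates the discontinuities, for which \cite{Dia23} appeals to the results of Epstein and
Marden \cite{EM87} on limits of support planes.
\end{itemize}

No three-dimensional geometry is needed, and no result of the papers above is used. We assume
only the classification of the isometries of the hyperbolic plane and textbook facts on
convex subsets of $\mathbb{R}^2$.

\subsection{Organization of the paper}

Section \ref{sec:killing} establishes formula \eqref{eq:K}. Section \ref{sec:earthquakes}
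restates the definition of an infinitesimal earthquake in terms of affine functions. Both
theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries on Killing vector fields}\label{sec:killing}

We write $\inner{\cdot,\cdot}$, $|\cdot|$, $\nabla$ and $\conv$ for the Euclidean inner
product, norm, gradient and convex hull. The geodesics of $\D$ are its open chords. A Killing
field $K$ is \emph{hyperbolic} if it has exactly two zeros on $\Sone$, and the chord joining
them is its \emph{axis}. It \emph{translates to the left}, seen from one side of the axis to
the other, if $(v,K(x))$ is a positive basis when $x$ lies on the axis and $v$ points into the
second side.

\begin{lemma}\label{lem:killing}
The fields \eqref{eq:K} have the following properties.
\begin{enumerate}
\item The map $a\mapsto K_a$ is a linear isomorphism from the affine functions onto the
Killing fields of $\D$.
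\item $K_a$ is hyperbolic if and only if $\{a=0\}\cap\D$ is a chord. This chord is then the
axis, and $K_a$ translates to the left seen from $\{a<0\}$ to $\{a>0\}$.
\item If $x,y\in\D$ and $a(x)\ge0\ge a(y)$, then $\inner{K_a(x),\,i(x-y)}\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $1$, $-x_2$ and $x_1$ give the fields
\[
ix,\qquad (1-x_1^2,\,-x_1x_2),\qquad (-x_1x_2,\,1-x_2^2).
\]
The first generates the rotations about $0$. The second generates the translations
$x\mapsto(x_1\cosh t+\sinh t,\;x_2)/(\cosh t+x_1\sinh t)$ along the horizontal diameter, and
the third generates those along the vertical diameter. They form a basis of the Killing
fields.

(2) On $\Sone$ we have $K_a(z)=iz\,a(z)$, which gives the criterion and the axis. On the axis
$K_a(x)=(1-|x|^2)\,i\nabla a$, and $(\nabla a,\,i\nabla a)$ is a positive basis.

(3) Since $\inner{\nabla a,x-y}=a(x)-a(y)$, we have
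\[
\inner{K_a(x),\,i(x-y)}=\big(1-\inner{x,y}\big)\,a(x)-\big(1-|x|^2\big)\,a(y)\ge0.\qedhere
\]
\end{proof}

\section{Infinitesimal earthquakes}\label{sec:earthquakes}

A \emph{geodesic lamination} is a set of pairwise disjoint geodesics, its \emph{leaves},
whose union is closed in $\D$. It is equivalent to ask that the set be closed in the space of
geodesics, because a limit of leaves crosses no leaf. The components of the complement of the
union are the \emph{gaps}. A \emph{stratum} is a leaf or a gap, and its set of ideal points is
$\partial_\infty S=\overline S\cap\Sone$. We recall a standard fact.

\begin{lemma}\label{lem:strata}
Let $S$ be a stratum. Then $S\subset\conv(\partial_\infty S)$, and $[y,z)\subset S$ for all
$y\in S$ and $z\in\partial_\infty S$.
\end{lemma}

\begin{proof}
This is clear for a leaf. A gap $S$ is open, and it is convex because no leaf separates two
of its points. This gives the second claim. A point $x\in\D\cap\partial S$ lies on a leaf
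$\ell$. For $y\in S$ and $w\in\ell$, a leaf meeting $[y,w)$ would strictly separate $S$ from
$\ell$, contrary to $x\in\overline S$. So $[y,w)\subset S$, and hence
$\ell\subset\overline S$. Thus the compact convex set $\overline S$ has no extreme point in
$\D$, which gives the first claim.
\end{proof}

\begin{defi}\label{def:earthquake}
A vector field $\E$ on $\D$ is a \emph{left infinitesimal earthquake} along a geodesic
lamination $\lambda$ if it agrees on each stratum $S$ with a Killing field $\E_S$, and the
following hold for all strata $S,S'$.
\begin{itemize}
\item[(E1)] If $\E_{S'}=\E_S$, then $S$ and $S'$ lie in the closure of a single stratum.
\item[(E2)] If $\E_{S'}\neq\E_S$, then $\E_{S'}-\E_S$ is hyperbolic, $S$ and $S'$ lie in
opposite closed half-planes bounded by its axis, and it translates to the left seen from the
side of $S$ to the side of $S'$.
\end{itemize}
The field $\E$ is a \emph{right} infinitesimal earthquake if $-\E$ is a left one.
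\end{defi}

This is \cite[Definition 3.9]{Dia23}, with one point made explicit in (E1): two boundary
leaves of the same gap may carry the same Killing field. This happens for the fields
constructed in \cite{Dia23}, and it cannot be avoided; see Remark \ref{rem:definition}.

By Lemma \ref{lem:killing}(1), a vector field that is Killing on each stratum has the form
\begin{equation}\label{eq:E}
\E(x)=K_{a_x}(x),
\end{equation}
where the affine function $a_x$ depends only on the stratum of $x$.

\begin{lemma}\label{lem:left}
Such a field satisfies \textup{(E2)} if and only if
\begin{equation}\label{eq:left}
a_y(x)\le a_x(x)\qquad\text{for all } x,y\in\D.
\end{equation}
\end{lemma}

\begin{proof}
Let $\E_{S'}-\E_S=K_b$ with $b\ne0$. For this pair of strata, \eqref{eq:left} says that
$b\le0$ on $S$ and $b\ge0$ on $S'$. These signs force $b$ to vanish somewhere in $\D$, hence
exactly on a chord. By Lemma \ref{lem:killing}(2) they are therefore equivalent to (E2). When
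$b=0$, both conditions hold trivially.
\end{proof}

\section{Proof of the infinitesimal earthquake theorem}\label{sec:proof}

Replacing $X$ by $-X$ exchanges left with right and lower with upper, so we treat only left
earthquakes. Fix $X(z)=iz\,\phi(z)$ with $\phi$ lower semicontinuous. For $x\in\D$ put
\[
\A=\{a\text{ affine}\mid a\le\phi\text{ on }\Sone\},\qquad
M(x)=\{a\in\A\mid a(x)\ge b(x)\text{ for all }b\in\A\}.
\]
The set $\A$ is closed and convex, and it contains the constant $\min\phi$. For $a\in\A$ put
\[
C_a=\{z\in\Sone\mid a(z)=\phi(z)\},\qquad F_a=\{x\in\D\mid a\in M(x)\}.
\]
The set $C_a=\{\phi-a\le0\}$ is compact.

Given $y\in\D$, choose a triangle inscribed in $\Sone$ that contains a closed disk of some
radius $\delta>0$ about $y$. Let $m$ be the largest value of $\phi$ at its three vertices.
Every $a\in\A$ is at most $m$ on that disk, that is,
\begin{equation}\label{eq:gradient}
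a(y)+\delta\,|\nabla a|\le m\qquad\text{for all }a\in\A.
\end{equation}

The next lemma is standard for convex envelopes; compare \cite[Section 4]{NS22}.

\begin{lemma}\label{lem:M}
Let $y\in\D$ and $a\in\A$.
\begin{enumerate}
\item $M(y)$ is non-empty, compact and convex. If $y_n\to y$ and $a_n\in M(y_n)$, then
$(a_n)$ is bounded and its limit points lie in $M(y)$.
\item $F_a=\D\cap\conv(C_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $|x-y|\le\delta/2$. To maximize $b(x)$ over $b\in\A$, we need only consider those $b$
with $b(x)\ge\min\phi$. By \eqref{eq:gradient} they satisfy
$\min\phi\le b(x)\le m-\frac\delta2|\nabla b|$, so they lie in a bounded set independent of
$x$. This gives the claims on $M(y)$ and the boundedness of $(a_n)$. For the last claim, pass
to the limit in $a_n(y_n)\ge b(y_n)$ for each $b\in\A$.

(2) Every $b\in\A$ satisfies $b\le a$ on $C_a$, hence on $\conv(C_a)$. So
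$\D\cap\conv(C_a)\subset F_a$. If $x\in\D\setminus\conv(C_a)$, take an affine function $h$
with $h(x)>0$ and $h<0$ on $C_a$. On the compact set $\Sone\cap\{h\ge0\}$ the lower
semicontinuous function $\phi-a$ is positive, so it has a positive minimum. Hence
$a+\varepsilon h\in\A$ for small $\varepsilon>0$, and $a\notin M(x)$.
\end{proof}

A \emph{selection} is a choice of $a_x\in M(x)$ for each $x\in\D$. Its vector field $\E$ is
defined by \eqref{eq:E}.

\subsection{Extension to the boundary}

\begin{prop}\label{prop:extension}
The vector field of any selection extends radially to $X$. If $X$ is continuous, it extends
continuously to $X$.
\end{prop}

\begin{proof}
Fix $z\in\Sone$ and $y\in\D$. It is enough to prove that $\E(x_n)\to X(z)$ whenever
\[
x_n=(1-s_n)z_n+s_ny,\qquad s_n\to0^+,\qquad \Sone\ni z_n\to z,\qquad \phi(z_n)\to\phi(z).
\]
Indeed, radial limits correspond to $z_n=z$. If $\phi$ is continuous, every sequence in $\D$
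tending to $z$ eventually has this form, with $y=0$ and $z_n=x_n/|x_n|$.

Write $a_n=a_{x_n}$ and let $\varepsilon>0$. The function $\phi$ is bounded below and exceeds
$\phi(z)-\varepsilon$ near $z$. So $b(w)=\phi(z)-\varepsilon-N(1-\inner{w,z})$ belongs to $\A$
for large $N$. Since $a_n(x_n)\ge b(x_n)\to\phi(z)-\varepsilon$ and $\varepsilon$ is
arbitrary,
\[
\liminf_{n\to\infty} a_n(x_n)\ge\phi(z).
\]
On the other hand $a_n(x_n)=(1-s_n)a_n(z_n)+s_na_n(y)$, so \eqref{eq:gradient} gives
\begin{equation}\label{eq:boundary}
a_n(x_n)+s_n\delta\,|\nabla a_n|\;\le\;(1-s_n)\phi(z_n)+s_nm\;\longrightarrow\;\phi(z).
\end{equation}
Hence $a_n(x_n)\to\phi(z)$ and $s_n|\nabla a_n|\to0$. As
$1-|x_n|^2\le2|z_n-x_n|\le4s_n$, formula \eqref{eq:K} yields $\E(x_n)\to iz\,\phi(z)$.
\end{proof}

\subsection{Infinitesimal earthquake properties}

If $F_a\neq\emptyset$, call a \emph{side} of $F_a$ any chord joining the two ends of a
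component of $\Sone\setminus C_a$. By Lemma \ref{lem:M}(2), $F_a$ is the disjoint union of its
sides and its interior. It is either a single chord or the closure in $\D$ of its interior.
Let $\lambda_X$ be the set of all sides of all the $F_a$.

\begin{prop}\label{prop:earthquake}
The set $\lambda_X$ is a geodesic lamination, and its gaps are the non-empty interiors of the
$F_a$. The set $M(x)$ depends only on the stratum of $x$, and is a single point when $x$ is in
a gap. Every selection that is constant on each leaf defines a left infinitesimal earthquake
along $\lambda_X$.
\end{prop}

\begin{proof}
Suppose that $a\neq b$ and $x\in F_a\cap F_b$. We have $a\ge b$ on $F_a$ and $a\le b$ on
$F_b$. So $\ell=\{a=b\}\cap\D$ is a chord through $x$, and $F_a$, $F_b$ lie in opposite closed
half-planes bounded by $\ell$. Then $x$ is not interior to $F_a$, and the side of $F_a$ through
$x$ equals $\ell$, since it cannot cross $\ell$. The same holds for $F_b$. Thus
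\begin{equation}\label{eq:faces}
\text{if $a\neq b$, then $F_a\cap F_b$ is empty or is a side of both.}
\end{equation}
The $F_a$ cover $\D$ by Lemma \ref{lem:M}(1). By \eqref{eq:faces}, their sides and their
non-empty interiors therefore partition $\D$. The interiors are open and connected, so
$\lambda_X$ is a lamination and they are its gaps. Each $F_a$ is a union of strata, which means
that $M$ is constant on strata. By \eqref{eq:faces}, $M=\{a\}$ on the interior of $F_a$.

A selection that is constant on each leaf is thus constant on each stratum. Two strata with
the same function $a$ both lie in $F_a$, which is the closure in $\D$ of a stratum. This is
(E1). Inequality \eqref{eq:left} holds by the definition of $M(x)$, so Lemma \ref{lem:left}
gives (E2).
\end{proof}

\subsection{Uniqueness of the extension}

\begin{prop}\label{prop:unique}
Let $\E(x)=K_{a_x}(x)$ be a left infinitesimal earthquake along a lamination $\lambda$, with
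$a_x$ constant on strata. If $\E$ extends radially to $X$, then $x\mapsto a_x$ is a selection
and $\lambda=\lambda_X$.
\end{prop}

\begin{proof}
Fix $y\in\D$, and let $S$ be its stratum in $\lambda$. For any $x\in\D$, the function
$a_x-a_y$ is non-negative at $x$ and non-positive at $y$, by \eqref{eq:left}. So Lemma
\ref{lem:killing}(3) gives
\[
\inner{\E(x)-K_{a_y}(x),\,i(x-y)}\ge0.
\]
Letting $x$ tend to $z\in\Sone$ along $[y,z)$, we obtain
$\big(\phi(z)-a_y(z)\big)\big(1-\inner{z,y}\big)\ge0$. Hence $a_y\in\A$. If
$z\in\partial_\infty S$, then $\E=K_{a_y}$ on $[y,z)$ by Lemma \ref{lem:strata}, and so
$\phi(z)=a_y(z)$. Thus $\partial_\infty S\subset C_{a_y}$, and Lemmas \ref{lem:strata} and
\ref{lem:M}(2) give $S\subset F_{a_y}$. In particular $a_y\in M(y)$.

We have shown that every stratum of $\lambda$ lies in some $F_a$. Suppose that a leaf
$\ell\subset F_a$ of $\lambda$ met the interior of $F_a$. Take two points of that interior
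strictly separated by $\ell$. Their strata in $\lambda$ both carry the function $a$, because
$M=\{a\}$ at both points. These strata are strictly separated by the leaf $\ell$, which
contradicts (E1). So $\ell$ is a side of $F_a$, and $\lambda\subset\lambda_X$. Finally, each gap
of $\lambda$ is open, so it lies in a gap of $\lambda_X$. Every leaf of $\lambda_X$ must
therefore meet a leaf of $\lambda$, and hence equal it.
\end{proof}

It remains to see where a selection has any freedom. The second half of the next proof is
Minty's device from the theory of monotone operators \cite{Min62}.

\begin{lemma}\label{lem:continuity}
The vector field $\E$ of a selection is continuous at $y\in\D$ if and only if $M(y)$ is a
single point.
\end{lemma}

\begin{proof}
If $M(y)=\{a_y\}$, then $a_x\to a_y$ as $x\to y$ by Lemma \ref{lem:M}(1), so
$\E(x)\to\E(y)$.

Conversely, let $\E$ be continuous at $y$ and let $a\in M(y)$. Put $x=y+tv$, with
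$v\in\mathbb{R}^2$ and $t>0$ small. The function $a_x-a$ is non-negative at $x$ and
non-positive at $y$, so $\inner{\E(x)-K_a(x),\,iv}\ge0$ by Lemma \ref{lem:killing}(3). Let
$t\to0$. Since $v$ is arbitrary, $K_a(y)=\E(y)=K_{a_y}(y)$. Also $a(y)=a_y(y)$, so
\eqref{eq:K} gives $\nabla a=\nabla a_y$. Hence $a=a_y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:radial}]
By Propositions \ref{prop:extension}, \ref{prop:earthquake} and \ref{prop:unique}, the left
infinitesimal earthquakes that extend radially to $X$ are exactly the fields obtained by
choosing one element of $M$ on each stratum of $\lambda_X$. Such choices exist by Lemma
\ref{lem:M}(1), and the lamination is always $\lambda_X$. If $X$ is continuous, all these fields
extend continuously to $X$. No other left infinitesimal earthquake does, since a continuous
extension is in particular a radial one.

On a gap, $M$ is a single point. On a leaf $\ell$, any two elements of the compact convex set
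$M$ differ by an affine function that vanishes on $\ell$. Such functions form a line, so $M$ is
a point or a non-degenerate compact segment. By Lemma \ref{lem:continuity}, $\E$ is continuous
at every point of $\ell$ in the first case, and at no point of $\ell$ in the second.
\end{proof}

\begin{remark}\label{rem:definition}
As worded, \cite[Definition 3.9]{Dia23} allows $\E_S=\E_{S'}$ only when one of the two strata
lies in the closure of the other. Condition (E1) adds the case of two boundary leaves of one
gap. The proof in \cite[Section 4.2]{Dia23} also accepts this case, since it accepts any two
strata with the same support plane.

The addition is necessary. Let $f(t)=\max(|t|-\frac12,0)^2$ and $\phi(z)=f(\operatorname{Re}z)$.
For $x\in\D$ and $t=\operatorname{Re}x$, put $a_x(w)=f(t)+f'(t)(\operatorname{Re}w-t)$. This is a
selection, by the convexity of $f$ and Lemma \ref{lem:M}(2). Its field is continuous, so it is
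the only selection, by Lemma \ref{lem:continuity}. The chords $\operatorname{Re}x=\pm\frac12$ are
the sides of $F_0$. By Proposition \ref{prop:unique}, they are leaves of every left
infinitesimal earthquake extending to $X$, and both carry the zero Killing field.
\end{remark}

\end{document}
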